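\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label={\rm(\alph*)},topsep=.3em,itemsep=.1em}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bZ}{\mathbb{Z}}
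\newcommand{\bF}{\mathbb{F}}\newcommand{\bH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}\newcommand{\bt}{\boxtimes}
\newcommand{\ad}{\mathrm{ad}}\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rev}{\mathrm{rev}}\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}

\title{\textbf{The classification of modular fusion categories\\
with trivial Torelli action in genus two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the modular fusion categories whose mapping class group representation in genus $2$ is trivial on the Torelli group. Together with the theorem of Chang, Ng and Wang for $g\ge3$, this gives a classification in every genus. Such a category is integral and nilpotent of class at most $3$, and it carries a canonical alternating $4$-form over $\bF_3$ which vanishes exactly when the adjoint subcategory is isotropic. We prove that these categories are precisely the condensations of $\cD\bt\cZ(\Vect_{B(3,3)})^{\bt n}$, where $\cD$ is a modular subcategory of a twisted double of an abelian group and $B(3,3)$ is the Burnside group of order $3^7$. Finally, we show that every non-degenerate $4$-form occurs, and we find the smallest dimension in which it does. In particular, unless $\dim\cC$ is a multiple of $3^{14}$, the genus $2$ Torelli group acts trivially if and only if $\cC_\ad$ is isotropic.
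\end{abstract}

\tableofcontents

\section{Introduction}

The Reshetikhin--Turaev construction attaches to a modular fusion category $\cC$ a projective representation $\rho_{\cC,g}$ of the mapping class group $\Mod(\Sigma_g)$ for each genus $g$ \cite{Tur}. The simplest possibility is that a mapping class acts only through its effect on homology, so that $\rho_{\cC,g}$ kills the Torelli group and descends to $\Sp(2g,\bZ)$. Following \cite{CNW}, we then say that $\cC$ is \emph{$g$-Torelli trivial}. The condition is empty for $g=1$.

Fjelstad and Fuchs \cite{FF} studied this condition for untwisted doubles of finite groups. M\"uller and Woike \cite{MW} gave a criterion for it to hold in all genera at once. Chang, Ng and Wang \cite[Thm.~3.3]{CNW} proved that, for any single $g\ge 3$, the $g$-Torelli trivial modular fusion categories are the pointed ones. In genus $2$ they obtained a criterion in terms of twists, and they described two families which satisfy it. The first consists of the categories with isotropic adjoint subcategory, which they identified with the modular subcategories of $\cZ(\Vect_L^\omega)$ for abelian groups $L$. The second consists of the untwisted doubles of $2$-Engel groups. It contains
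\[
\cB:=\cZ(\Vect_{B(3,3)}),
\]
where $B(3,3)$ is the free group of exponent $3$ on three generators, and $\cB$ does not belong to the first family. The structure of a general $2$-Torelli trivial category was not determined.

In this paper we complete the classification. In Section \ref{s:structure} we prove a categorical version of Levi's theorem on $2$-Engel groups: a $2$-Torelli trivial category $\cC$ is integral, and $(\cC_\ad)_\ad\simeq\Rep(V_\cC)$ for an $\bF_3$-vector space $V_\cC$ (Theorem \ref{t:levi}). A pure braid on four strands defines a non-degenerate alternating $4$-form $\mu_\cC$ on $V_\cC$, and $\cC_\ad$ is isotropic if and only if $\mu_\cC=0$ (Theorem \ref{t:form}).

Our main result is Theorem \ref{t:main}. It says that \textbf{every} $2$-Torelli trivial modular fusion category is a condensation of $\cD\bt\cB^{\bt n}$ with $\cD$ in the first family, and conversely. The least possible $n$ is the least number of decomposable forms with sum $\mu_\cC$. The same theorem identifies these categories with the modular subcategories of $\cZ(\Vect_G^\omega)$, where $G/Z(G)$ is an elementary abelian $3$-group and $\omega$ pulls back trivially to the integral Heisenberg group. It also identifies them with the equality case of the bound $|\sum_a\theta_a|^2\le\dim\cC$ for pseudounitary categories. As in \cite{CNW}, we list the categories without deciding when two entries of the list are equivalent. In Theorem \ref{t:real} we realize every non-degenerate $4$-form in the smallest possible dimension. A nonzero form forces $3^{14}\mid\dim\cC$, so $\cB$ has the smallest dimension among all examples outside the first family.

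The starting point is that each simple object, after a twist by an invertible object of an auxiliary category, generates the representation category of a $2$-Engel group. We then compute with the crossed braided categories of \cite{DGNO}. The passage to twisted doubles follows the method of Lagrangian subcategories in \cite{DGNOn}, and the cancellation of $\mu_\cC$ against copies of $\cB^\rev$ is modelled on the product of modular extensions in \cite{LKW}. Commutators of pure braids appear as invariants of modular categories, in the form of the Borromean link, in \cite{KMS}.

\section{Preliminaries}

This section fixes notation and states the known results that we use. The ground field is $\bC$.

\subsection{Modular fusion categories and gradings}

For a fusion category $\cF$ we write $\Irr(\cF)$ for its simple objects, $\langle x\rangle$ for the fusion subcategory generated by $x$, and $z\subset x$ if $z$ is a direct summand of $x$. The invertible objects span $\cF_\pt$, and the objects $x\ot x^*$ with $x$ simple generate $\cF_\ad$. Put $\cF^{(0)}=\cF$ and $\cF^{(k+1)}=(\cF^{(k)})_\ad$. We call $\cF$ \emph{nilpotent of class at most $k$} if $\cF^{(k)}=\Vect$. If $\zeta_k(G)$ is the $k$-th term of the upper central series of a finite group $G$, then by \cite[Sec.~4]{GN}
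\begin{equation}\label{e:repG}
\Rep(G)^{(k)}=\Rep(G/\zeta_k(G)).
\end{equation}

Braidings are denoted by $\beta$, and $\beta^2_{x,y}:=\beta_{y,x}\beta_{x,y}$. Twists satisfy $\theta_{x\ot y}=(\theta_x\ot\theta_y)\beta^2_{x,y}$, and a fusion subcategory is \emph{isotropic} if its twist is the identity. On a product $x_1\ot\cdots\ot x_k$, we write $s_i$ for the automorphism given by $\beta^2$ on the factors $i$ and $i+1$. In any group, $[g,h]=g^{-1}h^{-1}gh$ and $[g,h,k]=[[g,h],k]$.

In a braided fusion category, $z\subset x_1\ot\cdots\ot x_k$ implies $z\ot z^*\subset\bigotimes_i(x_i\ot x_i^*)$. Therefore,
\begin{equation}\label{e:gen}
\text{if simple objects $x_i$ generate $\cF$, then the objects $x_i\ot x_i^*$ generate $\cF_\ad$.}
\end{equation}

A modular fusion category $\cC$ is a non-degenerate ribbon fusion category. Let $\cD'$ denote the centralizer of a fusion subcategory $\cD\subseteq\cC$. By \cite[Thm.~3.2]{Mug} and \cite[Cor.~3.27]{DGNO},
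\begin{equation}\label{e:cent}
\cD''=\cD,\qquad \dim\cD\cdot\dim\cD'=\dim\cC,\qquad (\cC_\ad)'=\cC_\pt .
\end{equation}
A fusion category is \emph{integral} if all its objects have integer Frobenius--Perron dimension. It is then pseudounitary, and a pseudounitary braided fusion category has a \emph{canonical} ribbon structure, for which $d_x=\FPdim(x)$ \cite[Props.~8.23, 8.24]{ENO}.

By a \emph{grading} of $\cF$ we mean a map $\alpha$ from $\Irr(\cF)$ to a group such that $\alpha(z)=\alpha(x)\alpha(y)$ whenever $z\subset x\ot y$. A grading is trivial on $\cF_\ad$, and its image is a finite subgroup. The sum of $\FPdim(x)^2$ over a non-empty fibre does not depend on the fibre \cite[Prop.~8.20]{ENO}. For instance, let $E$ be a group of invertible objects of a modular fusion category $\cC$. The formula
\begin{equation}\label{e:deg}
\beta^2_{e,x}=|x|(e)\cdot\id\qquad(e\in E,\ x\in\Irr(\cC))
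\end{equation}
defines a grading $x\mapsto|x|$ with values in the character group $\widehat E$. It is onto, since an element of $E$ killed by all $|x|$ centralizes $\cC$.

\subsection{Tannakian subcategories}

By \cite{Del}, a symmetric fusion category has the form $\Rep(G,z)$, where $G$ is a finite group and $z$ is central with $z^2=1$. It is \emph{Tannakian} if $z=1$. For a simple object $Y$, the number $d_Y\theta_Y$ does not depend on the ribbon structure, and it equals the trace of $z$ on $Y$. The canonical twist is the action of $z$.

Let $\Rep(G)$ be a Tannakian subcategory of a modular fusion category $\cM$. By \cite[Thm.~4.44, Prop.~4.56]{DGNO}, $\cM$ is the equivariantization of a braided $G$-crossed fusion category $\cA=\bigoplus_{g\in G}\cA_g$ with all $\cA_g\ne0$. The forgetful tensor functor $\cM\to\cA$ is faithful and surjective, so we may compute with morphisms of $\cM$ inside $\cA$. There an object $a$ of $\cM$ decomposes as $\bigoplus_g a_g$, and we put $\supp(a)=\{g\mid a_g\ne0\}$. The braiding of $\cM$ is the crossed braiding $a_g\ot b\to g(b)\ot a_g$ followed by the equivariant structure $g(b)\to b$. This description gives the following rules.
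\begin{enumerate}[label=(T\arabic*)]
\item The support of a simple object is a conjugacy class, every class occurs, and $\supp(a\ot b)=\supp(a)\supp(b)$.
\item $\beta_{a,b}$ maps $a_g\ot b_h$ onto $b_{ghg^{-1}}\ot a_g$. Hence $\beta^2_{a,b}$ maps it onto $a_{ghgh^{-1}g^{-1}}\ot b_{ghg^{-1}}$.
\item A representation $Y$ of $G$ becomes the multiple $Y\ot\one$ of the unit of $\cA$. The double braidings on $Y\ot a_g$ and on $a_g\ot Y$ are both given by the action of $g$ on $Y$.
\end{enumerate}

\subsection{Condensation}

Let $\cM$ be an integral modular fusion category with its canonical ribbon structure. Let $A\in\cM$ be a connected \'etale algebra, that is, a commutative separable algebra containing $\one$ once. The category $\cM_A^0$ of local $A$-modules is called a \emph{condensation} of $\cM$. We use the following facts from \cite[Sec.~3]{DMNO} and \cite{KO}; for (C3) see also \cite[Sec.~4]{FFRS}.
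\begin{enumerate}[label=(C\arabic*)]
\item $\cM_A^0$ is a non-degenerate braided fusion category of dimension $\dim\cM/d_A^2$, with braiding induced by that of $\cM$. A module $X$ has Frobenius--Perron dimension $d_X/d_A$, so $\cM_A^0$ is again integral and modular. If $\theta_A=\id$, the canonical twist of a local module is that of its underlying object. On objects centralizing $A$, the functor $x\mapsto x\ot A$ is a braided tensor functor to $\cM_A^0$.
\item The regular algebra $A$ of a Tannakian subcategory $\cE$ is connected \'etale, and $d_A=\dim\cE$. An $A$-module is local if and only if its underlying object lies in $\cE'$. For $x\in\cE$, the module $x\ot A$ is a multiple of $A$.
\item Suppose connected \'etale algebras $A_1,A_2$ centralize each other and have no common simple summand except $\one$. Then $A_1\ot A_2$ is connected \'etale in $\cM$ and in both $\cM_{A_i}^0$, and
$(\cM_{A_1}^0)^0_{A_1\ot A_2}\simeq\cM^0_{A_1\ot A_2}\simeq(\cM_{A_2}^0)^0_{A_1\ot A_2}$.
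\end{enumerate}

\begin{lemma}\label{l:descend}
Let $X_1,\dots,X_k$ be simple objects of $\cM_A^0$, and let $x_i\subset X_i$ be simple in $\cM$. If a word $w$ in the $s_j^{\pm1}$ acts on $x_1\ot\cdots\ot x_k$ by a scalar $\lambda$, then it acts on $X_1\ot_A\cdots\ot_AX_k$ by $\lambda$.
\end{lemma}
\begin{proof}
The natural map $x_1\ot\cdots\ot x_k\to X_1\ot_A\cdots\ot_AX_k$ commutes with each $s_j$, so its image lies in the $A$-submodule $\ker(w-\lambda)$. Each $x_i\ot A\to X_i$ is onto because $X_i$ is simple. Since the free module functor is monoidal, the above image generates the target as an $A$-module. Thus $w=\lambda$.
\end{proof}

\subsection{2-Engel groups}

A group is \emph{$2$-Engel} if $[g,h,h]=1$ for all $g,h$. Equivalently, any two conjugate elements commute.

\begin{thm}[Levi \cite{Levi}; see {\cite[12.3.6]{Rob}}]\label{t:classical}
A $2$-Engel group $G$ is nilpotent of class at most $3$, and $[g,h,k]=[k,g,h]$ and $[g,h,k]^3=1$ for all $g,h,k\in G$.
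\end{thm}

Consequently $G'$ is abelian, and the commutator map $G'\times G\to Z(G)$ is bimultiplicative. The triple commutator is central, alternating, and multiplicative in each variable. Its kernel in each variable is $\zeta_2(G)$, so $G/\zeta_2(G)$ is an elementary abelian $3$-group.

\subsection{The Torelli group in genus two}

Let $\cC$ be a modular fusion category and put $I=\bigoplus_{x\in\Irr(\cC)}x\ot x^*$. The genus $2$ Torelli group is normally generated by a separating Dehn twist. From this one obtains \cite[Lem.~3.2]{CNW}
\begin{equation}\label{e:crit}
\cC\text{ is $2$-Torelli trivial}\iff\theta_I=\id .
\end{equation}

\begin{lemma}\label{l:scalar}
$\cC$ is $2$-Torelli trivial if and only if $\beta^2_{x,x}$ is a scalar for every $x\in\Irr(\cC)$. The scalar is then $\theta_x^2$.
\end{lemma}
\begin{proof}
The equation $\beta^2_{x,y}=\lambda$ says that $\beta_{x,y}=\lambda\beta_{y,x}^{-1}$. Bending the strand $y$ turns this into the equivalent equation $\beta^2_{x,y^*}=\lambda^{-1}$. Since $\theta_{x\ot x^*}=\theta_x^2\beta^2_{x,x^*}$, we have $\beta^2_{x,x}=\lambda$ if and only if $\theta_{x\ot x^*}=\theta_x^2\lambda^{-1}$. As $\one\subset x\ot x^*$, the only possible scalar value of $\theta_{x\ot x^*}$ is $1$. Now apply \eqref{e:crit}.
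\end{proof}

In particular, $2$-Torelli triviality depends only on the braiding. It holds for pointed categories, and it passes to modular subcategories, to Deligne products, and to $\cC^\rev$.

\section{The structure of 2-Torelli trivial categories}\label{s:structure}

In this section $\cC$ is a $2$-Torelli trivial modular fusion category, unless stated otherwise. We attach a $2$-Engel group to each simple object, and then assemble the triple commutators of these groups into one $4$-form.

\subsection{A categorical version of Levi's theorem}

\begin{lemma}\label{l:Gx}
Let $x\in\Irr(\cC)$. There are a pointed modular fusion category $\cP$ and $p\in\Irr(\cP)$ such that $Y_x:=x\bt p$ generates a Tannakian subcategory $\Rep(G_x)$ of $\cC\bt\cP$. The group $G_x$ is $2$-Engel.
\end{lemma}
\begin{proof}
By Vafa's theorem \cite[Thm.~3.1.19]{BK}, $\theta_x^N=1$ for some even $N$. Let $\cP=\cZ(\Vect_{\bZ/N})$ with its canonical ribbon structure. It has a simple object $p$ with $\theta_p=\pm\theta_x^{-1}$, where we take the sign of the nonzero real number $d_x$. Then $Y=x\bt p$ satisfies $\beta^2_{Y,Y}=\theta_x^2\theta_p^2=1$ by Lemma \ref{l:scalar}. Hence $\langle Y\rangle$ is symmetric, say $\Rep(G,z)$, and $Y$ is a faithful irreducible representation of $G$. The trace of $z$ on $Y$ is $d_Y\theta_Y>0$. So $z$ acts trivially on $Y$, and $z=1$.

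Let $g,h\in G$ be conjugate. By (T1) there is a simple object $a$ of $\cC\bt\cP$ with $a_g\ne0$ and $a_h\neq 0$. By Lemma \ref{l:scalar}, $\beta^2_{a,a}$ is a scalar, so it preserves the nonzero summand $a_g\ot a_h$. By (T2), $ghg^{-1}=h$.
\end{proof}

We fix such a choice for each $x$, and we identify $\cC$ with $\cC\bt\one$. Write $\supp_x$ for supports in $G_x$, and $\chi_x:Z(G_x)\to\bC^\times$ for the central character of $Y_x$. Since $Y_x$ is faithful, $\chi_x$ is injective. A simple object of $\cP$ has scalar double braiding with $Y_x$, so its support is central by (T3). It follows from (T1) that
\begin{equation}\label{e:cover}
G_x=\bigcup_{a\in\Irr(\cC)}\supp_x(a)\,Z(G_x).
\end{equation}
Moreover $Y_x\ot Y_x^*\cong x\ot x^*$, so \eqref{e:repG} and \eqref{e:gen} give
\begin{equation}\label{e:series}
\langle x\rangle^{(k)}=\Rep(G_x/\zeta_k(G_x))\qquad(k\ge1).
\end{equation}

\begin{thm}\label{t:levi}
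Let $\cC$ be a $2$-Torelli trivial modular fusion category.
\begin{enumerate}
\item $\cC$ is integral.
\item $\cC^{(2)}$ is pointed and Tannakian, and $E_\cC:=\Irr(\cC^{(2)})$ is an elementary abelian $3$-group. In particular, $\cC$ is nilpotent of class at most $3$.
\item $\cC_\ad$ is isotropic if and only if $E_\cC$ is trivial.
\end{enumerate}
\end{thm}
\begin{proof}
(a) $\FPdim(x)$ is the degree of the representation $Y_x$.

(b) Applying \eqref{e:gen} twice, we see that the categories $\langle x\rangle^{(2)}$ generate $\cC^{(2)}$. By \eqref{e:series} and Theorem \ref{t:classical}, each of them is spanned by invertible objects of order dividing $3$. So $E_\cC$ is an elementary abelian $3$-group. Now $\cC^{(2)}\subseteq\cC_\ad\cap\cC_\pt$ is symmetric by \eqref{e:cent}. It has odd dimension, so it is Tannakian.

(c) By \eqref{e:cent}, $\cC_\ad$ is symmetric if and only if it is pointed, which means that $E_\cC$ is trivial. An isotropic category is symmetric. Conversely, if $\cC_\ad$ is symmetric, then $\theta_{I^{\ot k}}=\theta_I^{\ot k}=\id$ for all $k$, so $\cC_\ad=\langle I\rangle$ is isotropic.
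\end{proof}

From now on, integral categories carry their canonical ribbon structures.

\subsection{The alternating 4-form}

Let $V=V_\cC$ be the character group of $E_\cC$, written additively as an $\bF_3$-vector space. Let $|a|\in V$ be the degree of a simple object $a$, as in \eqref{e:deg}. By \eqref{e:series}, the characters of $G_x/\zeta_2(G_x)$ form a subgroup of $E_\cC$, and these subgroups generate $E_\cC$. Dually, we have surjections
\[
q_x:V\to G_x/\zeta_2(G_x)\qquad\text{with}\qquad\bigcap_x\ker q_x=0 .
\]
Rule (T3), applied to these characters, shows that every element of $\supp_x(a)$ represents $q_x(|a|)$. Put $\epsilon=\exp(2\pi i/3)$, and define $t_x:V^3\to\bF_3$ by
\[
\epsilon^{t_x(u,v,w)}=\chi_x([g,h,k]),
\]
where $g,h,k\in G_x$ represent $q_x(u),q_x(v),q_x(w)$. By Theorem \ref{t:classical}, $t_x$ is an alternating trilinear form. Since $\chi_x$ is injective, $t_x(u,-,-)=0$ if and only if $u\in\ker q_x$.

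We will evaluate words in the $s_i$ on a product of simple objects of $\cC$ as follows. Choose one factor $x$ and replace it by $Y_x=x\bt p$. This replaces each $s_i$ by $s_i\bt\id_p$, so nothing is lost. Decompose the other factors into their components, labelled by elements of $G_x$. For a $G_x$-valued function $\varphi$ of the labels, let $D(\varphi)$ be the operator which acts on each component through the action of the value of $\varphi$ on $Y_x$. By (T3), a double braiding involving $Y_x$ is $D(g)$, where $g$ is the label of the other factor. A double braiding $s_i$ not involving $Y_x$ commutes with all linear maps of $Y_x$. By (T2) and the $2$-Engel law, it changes the labels of its two factors by the substitution
\[
\sigma:(g,h)\mapsto(hgh^{-1},\,ghg^{-1})=(g[g,h^{-1}],\,h[h,g^{-1}]).
\]
Thus $s_i^{-1}D(\varphi)s_i=D(\varphi\circ\sigma)$, and so
\begin{equation}\label{e:rule}
[D(\varphi),s_i]=D\big(\varphi^{-1}\cdot(\varphi\circ\sigma)\big),
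\end{equation}
where the inverse and the product are pointwise.

An alternating $4$-form $\mu$ is called \emph{non-degenerate} if $\mu(u,-,-,-)=0$ implies $u=0$.

\begin{thm}\label{t:form}
There is a unique alternating $4$-form $\mu=\mu_\cC:V^4\to\bF_3$ such that
\[
[s_2,s_1,s_3]=\epsilon^{\mu(|a|,|b|,|c|,|d|)}\cdot\id_{a\ot b\ot c\ot d}
\]
for all $a,b,c,d\in\Irr(\cC)$. It satisfies $t_x=\mu(|x|,-,-,-)$ and is non-degenerate. In particular, $\cC_\ad$ is isotropic if and only if $\mu_\cC=0$.
\end{thm}
\begin{proof}
We compute the operator in two ways. First use $G_b$ and the components $a_g\ot Y_b\ot c_h\ot d_k$. Here $s_1=D(g)$ and $s_2=D(h)$, so $[s_2,s_1]=D([h,g])$. The operator $s_3$ replaces $h$ by $h\gamma$, where $\gamma=[h,k^{-1}]$. As $G_b'$ is abelian, $[h\gamma,g]=[h,g][\gamma,g]$. By \eqref{e:rule},
\[
[s_2,s_1,s_3]=D([h,k^{-1},g])=D([g,h,k]^{-1})=\epsilon^{-t_b(|a|,|c|,|d|)} .
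\]
Next use $G_c$ and the components $a_g\ot b_h\ot Y_c\ot d_k$. Now $s_2=D(h)$ and $s_3=D(k)$, and \eqref{e:rule} gives $[s_2,s_1]=D([h,g^{-1}])$. Hence
\[
[s_2,s_1,s_3]=D([h,g^{-1},k])=D([g,h,k])=\epsilon^{t_c(|a|,|b|,|d|)} .
\]
The first formula shows that the exponent depends on $a,c,d$ only through their degrees, and the second shows the same for $b$. Every degree occurs, so the exponent defines a unique function $\mu$ on $V^4$. It is alternating and trilinear in the variables $1,3,4$, and also in the variables $1,2,4$. Therefore it is $4$-linear and changes sign under the transpositions $(12),(13),(14)$. These generate the symmetric group, and the characteristic is odd, so $\mu$ is alternating.

The second formula gives $t_x(u,v,w)=\mu(u,v,|x|,w)=\mu(|x|,u,v,w)$. If $\mu(u,-,-,-)=0$, then $t_x(u,-,-)=0$ for all $x$, so $u\in\bigcap_x\ker q_x=0$. Thus $\mu$ is non-degenerate. In particular $\mu=0$ if and only if $V=0$, and the last assertion follows from Theorem \ref{t:levi}(c).
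\end{proof}

\begin{cor}\label{c:funct}
Let $\cC$ and $\cD$ be $2$-Torelli trivial.
\begin{enumerate}
\item $V_{\cC\bt\cD}=V_\cC\oplus V_\cD$ and $\mu_{\cC\bt\cD}=\mu_\cC\oplus\mu_\cD$.
\item Every condensation $\cC_A^0$ is $2$-Torelli trivial. If $X_i\in\Irr(\cC_A^0)$ and $x_i\subset X_i$ is simple in $\cC$, then
$\mu_{\cC_A^0}(|X_1|,\dots,|X_4|)=\mu_\cC(|x_1|,\dots,|x_4|)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) holds because $(\cC\bt\cD)^{(2)}=\cC^{(2)}\bt\cD^{(2)}$ and the $s_i$ act factorwise. For (b), apply Lemma \ref{l:descend} to $s_1$ and use Lemma \ref{l:scalar}; then apply it to $[s_2,s_1,s_3]$.
\end{proof}

\subsection{The adjoint subcategory}

For an alternating $4$-form $\mu$ on $V$, let $m(\mu)$ be the dimension of the span of the $2$-forms $\mu(u,v,-,-)$. This is the rank of $\mu$ as a bilinear form on $\Lambda^2V$.

\begin{lemma}\label{l:derived}
Let $x\in\Irr(\cC)$ and $G=G_x$.
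\begin{enumerate}
\item $\supp_x(z)\subseteq G'$ for all $z\in\cC_\ad$.
\item The characters of $G'$ occurring in the representation $x\ot x^*$ are exactly the characters $\gamma\mapsto\chi_x([\gamma,u])$ with $u\in G$. They have order dividing $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (T1), the support modulo $G'$ is a grading of $\cC$, which proves (a). Let $\xi$ be a character of the abelian group $G'$ occurring in $Y_x$. By Clifford's theorem, the characters occurring in $Y_x$ are its conjugates $\gamma\mapsto\xi(u^{-1}\gamma u)=\xi(\gamma)\chi_x([\gamma,u])$. The characters in $Y_x\ot Y_x^*$ are their ratios. Since $[\gamma,u]$ is multiplicative in $u$ and has order dividing $3$, (b) follows.
\end{proof}

\begin{prop}\label{p:dim}
The twist of $\cC_\ad$ satisfies $\theta^3=\id$, and
\[
\dim\cC=3^{m(\mu_\cC)}\cdot\dim\cC_\pt\cdot\dim(\cC_\ad\cap\cC_\pt).
\]
In particular, $3^{2\dim V_\cC+m(\mu_\cC)}$ divides $\dim\cC$.
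\end{prop}
\begin{proof}
By Lemma \ref{l:derived} and (T3), $(\beta^2_{x\ot x^*,z})^3=\id$ for all $x\in\Irr(\cC)$ and $z\in\cC_\ad$. Twists commute with double braidings, and $\theta_I=\id$. By induction, $\theta_{I^{\ot k}}^3=\id$ for all $k$. This proves the first assertion.

For the second, we construct a grading $\alpha$ of $\cC_\ad$ and find its kernel and image. Let $z\in\Irr(\cC_\ad)$ and $a,b\in\Irr(\cC)$, and consider $[s_1,s_2]$ on $a\ot z\ot b$.

\emph{The grading.} Use $G_a$ and the components $Y_a\ot z_h\ot b_k$. By \eqref{e:rule}, $[s_1,s_2]=D([h,k^{-1}])$, and $h\in G_a'$ by Lemma \ref{l:derived}(a). The commutator map $G_a'\times G_a\to Z(G_a)$ is bimultiplicative and is unchanged when either argument is conjugated. So $[s_1,s_2]$ is the scalar
\[
\alpha_z(a,b):=\chi_a([h,k])^{-1},\qquad h\in\supp_a(z),\quad k\in\supp_a(b).
\]
If $z\subset z_1\ot z_2$ with $z_i\in\Irr(\cC_\ad)$, then $h=h_1h_2$ with $h_i\in\supp_a(z_i)$, and hence $\alpha_z=\alpha_{z_1}\alpha_{z_2}$. Thus $\alpha$ is a grading of $\cC_\ad$ with values in the group of functions $\Irr(\cC)^2\to\bC^\times$.

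\emph{The kernel.} Use $G_z$ and the components $a_g\ot Y_z\ot b_k$. Then $[s_1,s_2]=D([g,k])$. By \eqref{e:cover} and the faithfulness of $Y_z$, we have $\alpha_z=1$ if and only if $G_z$ is abelian. This happens if and only if $z$ is invertible.

\emph{The image.} It is generated by the $\alpha_z$ with $z\subset x\ot x^*$ and $x\in\Irr(\cC)$. Such a $z$ is a representation of $G_x$. By (T3), $[s_1,s_2]$ acts on $a_g\ot z\ot b_k$ through the action of $[g,k]\in G_x'$ on $z$. We know that this operator is a scalar, so we may read it off from any character of $G_x'$ occurring in $z$. By Lemma \ref{l:derived}(b), as $z$ runs over the summands of $x\ot x^*$, the $\alpha_z$ are exactly the functions
\[
(a,b)\mapsto\chi_x([g,k,u])=\epsilon^{\mu(|x|,|a|,|b|,v)}=\epsilon^{\mu(|x|,v,|a|,|b|)}\qquad(v\in V),
\]
where $u$ represents $q_x(v)$. All degrees occur, so the image of $\alpha$ has order $3^{m(\mu)}$.

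We conclude that $\dim\cC_\ad=3^{m(\mu)}\dim(\cC_\ad\cap\cC_\pt)$, and \eqref{e:cent} gives the formula. The divisibility holds because $E_\cC$ is a subgroup of both $\Irr(\cC_\pt)$ and $\Irr(\cC_\ad\cap\cC_\pt)$.
\end{proof}

If $\mu\ne0$, then $\mu$ restricts to a volume form on some $4$-dimensional subspace $U$, and it is non-degenerate as a bilinear form on $\Lambda^2U$. So $\dim V\ge4$ and $m(\mu)\ge6$. Together with \eqref{e:crit} and Theorem \ref{t:form}, this proves the following corollary.

\begin{cor}\label{c:314}
Let $\cC$ be any modular fusion category whose dimension is not an integer multiple of $3^{14}$. Then $\cC$ is $2$-Torelli trivial if and only if $\cC_\ad$ is isotropic.\qed
\end{cor}

\begin{example}\label{x:B}
By \cite[Thm.~4.5]{CNW}, $\cB=\cZ(\Vect_{B(3,3)})$ is $2$-Torelli trivial and $\cB_\ad$ is not isotropic. Since $|B(3,3)|=3^7$, we have $\dim\cB=3^{14}$. Thus the exponent in Corollary \ref{c:314} is optimal. Proposition \ref{p:dim} forces $\dim V_\cB=4$, so $\mu_\cB$ is a volume form. The same holds for $\cB^\rev$.
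\end{example}

\begin{remark}
M\"uller and Woike \cite{MW} showed that the Dehn twist about a curve separating a closed surface into pieces of genus $g_1,g_2\ge1$ acts with projective order equal to the smaller of the orders of $\theta_{I^{\ot g_1}}$ and $\theta_{I^{\ot g_2}}$. For $2$-Torelli trivial $\cC$, the equality $\theta_{I\ot I}=\id$ holds exactly when $\cC_\ad$ is symmetric, that is, when $\mu_\cC=0$. By Proposition \ref{p:dim}, the order of the Dehn twist is therefore $3$ if $\mu_\cC\ne0$ and $g_1,g_2\ge2$, and it is $1$ otherwise.
\end{remark}

\section{Classification}

We first decide which twisted doubles are $2$-Torelli trivial. We then prove the classification, and show that every non-degenerate $4$-form arises.

\subsection{Twisted doubles}

\begin{prop}\label{p:trace}
Let $\cC$ be a pseudounitary modular fusion category with its canonical ribbon structure. Then $\big|\sum_{a\in\Irr(\cC)}\theta_a\big|^2\le\dim\cC$, with equality if and only if $\cC$ is $2$-Torelli trivial.
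\end{prop}
\begin{proof}
Let $S_{a,b}=\tr(\beta^2_{a^*,b})$, $T=\mathrm{diag}(\theta_a)$ and $\tau=\sum_ad_a^2\theta_a$. By \cite[Sec.~3.1]{BK}, $(ST)^3=\tau S^2$ and $|\tau|^2=\dim\cC$. Hence $TST=\tau ST^{-1}S^{-1}$, and
\[
\tr(\theta_I)=\sum_a\theta_a^2S_{a,a}=\Tr(TST)=\tau\sum_a\theta_a^{-1}.
\]
Dimensions are positive and twists have absolute value $1$, so $|\tr(\theta_I)|\le d_I=\dim\cC$. Equality holds if and only if all simple summands of $I$ have the same twist. Since $\one\subset I$, this means $\theta_I=\id$.
\end{proof}

Let $\bH=\langle u,v\mid[u,v,u]=[u,v,v]=1\rangle$ be the integral Heisenberg group. We call $\omega\in Z^3(G,\bC^\times)$ \emph{Heisenberg trivial} if $\phi^*\omega$ is a coboundary for every homomorphism $\phi:\bH\to G$. This is automatic for abelian $G$, because $\phi$ then factors through $\bZ^2$. The case $\omega=1$ of the next proposition is \cite[Prop.~4.3]{CNW}.

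\begin{prop}\label{p:double}
$\cZ(\Vect_G^\omega)$ is $2$-Torelli trivial if and only if $G$ is $2$-Engel and $\omega$ is Heisenberg trivial.
\end{prop}
\begin{proof}
Let $M$ be the mapping torus of a Dehn twist of the torus. It is a closed aspherical $3$-manifold with fundamental group $\bH$, so evaluation on $[M]$ identifies $H^3(\bH,\bC^\times)$ with $\bC^\times$. The TQFT of a Drinfeld center has no anomaly, so its value on $M$, suitably oriented, is $\Tr(T)$. By \cite[Thm.~17.1, App.~H]{TV}, the Reshetikhin--Turaev invariant of $\cZ(\Vect_G^\omega)$ is the Dijkgraaf--Witten invariant of $(G,\omega)$. Thus, for one of the two orientations,
\[
\sum_a\theta_a=\frac1{|G|}\sum_{\phi\in\Hom(\bH,G)}\langle\phi^*\omega,[M]\rangle .
\]
The sum on the right has at most $|G|^2$ terms, and it has exactly $|G|^2$ terms if and only if $G$ is $2$-Engel. Each term is a root of unity, and the trivial homomorphism contributes $1$. So $|\sum_a\theta_a|=|G|$ if and only if $G$ is $2$-Engel and every term is $1$. Now apply Proposition \ref{p:trace}.
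\end{proof}

\subsection{The main theorem}

The next lemma will allow us to undo a condensation. It is a variant of the construction of inverses of modular extensions in \cite{LKW}.

\begin{lemma}\label{l:inverse}
Let $\cR$ be an integral modular fusion category, and let $E$ be a group of invertible objects spanning a Tannakian subcategory. Grade $\cR$ by $W=\widehat E$ as in \eqref{e:deg}. Then
\[
\Gamma_0=\bigoplus_{y\in\Irr(\cR),\ |y|=0}y\bt y^*
\]
is a connected \'etale algebra in $\cR\bt\cR^\rev$. The category $\cQ=(\cR\bt\cR^\rev)^0_{\Gamma_0}$ is pointed, with group of simple objects $E\times W$ and twist $(e,w)\mapsto w(e)$. The free module on $e\bt\one$ is $(e,0)$.
\end{lemma}
\begin{proof}
The tensor product $\cR\bt\cR^\rev\to\cR$ is a central functor. By \cite[Lem.~3.5, Rem.~3.4]{DMNO}, $\Gamma=\bigoplus_{y\in\Irr(\cR)}y\bt y^*$ is therefore a connected \'etale algebra, and the pairing $\Gamma\ot\Gamma\to\Gamma\to\one$ is non-degenerate. Clearly $\theta_\Gamma=\id$. The degree of the first factor gives an algebra grading $\Gamma=\bigoplus_{w\in W}\Gamma_w$, whose components all have dimension $\dim\cR/|W|$. The pairing matches $\Gamma_w$ with $\Gamma_{-w}$. In particular it is non-degenerate on $\Gamma_0$, so $\Gamma_0$ is connected \'etale by \cite[Thm.~3.3]{KO}. By (C1), $\dim\cQ=|W|^2$.

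Since $\Gamma$ is commutative, each $\Gamma_w$ is a local $\Gamma_0$-module. It has dimension $1$ in $\cQ$, so it is invertible. Non-degeneracy gives $\Gamma_{w'}\Gamma_{-w'}=\Gamma_0$, whence $\Gamma_w\Gamma_{w'}\neq0$. Thus multiplication is an isomorphism $\Gamma_w\ot_{\Gamma_0}\Gamma_{w'}\to\Gamma_{w+w'}$. Also $e\bt\one$ centralizes $\Gamma_0$ for $e\in E$. We obtain a homomorphism
\[
(e,w)\mapsto(e\bt\one)\ot\Gamma_w
\]
from $E\times W$ to the group of invertible objects of $\cQ$. The twist of the image of $(e,w)$ is $\theta_{e\ot y}\theta_y^{-1}=w(e)$, where $|y|=w$. This quadratic form is non-degenerate, so the homomorphism is injective. Since $\dim\cQ=|E\times W|$, its image is all of $\Irr(\cQ)$.
\end{proof}

The \emph{length} $\ell(\mu)$ of an alternating $4$-form is the least number of decomposable forms $\lambda_1\wedge\lambda_2\wedge\lambda_3\wedge\lambda_4$ with sum $\mu$. The case $V_\cC=0$ of the following theorem corresponds to \cite[Thm.~3.10]{CNW}.

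\begin{thm}\label{t:main}
For a modular fusion category $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ is $2$-Torelli trivial, that is, $\rho_{\cC,2}$ factors through $\Sp(4,\bZ)$.
\item $\cC$ is braided equivalent to a modular subcategory of $\cZ(\Vect_G^\omega)$, where $G$ is a finite group, $G/Z(G)$ is an elementary abelian $3$-group, and $\omega$ is Heisenberg trivial.
\item $\cC$ is braided equivalent to a condensation of $\cD\bt\cZ(\Vect_{B(3,3)})^{\bt n}$, where $n\ge0$ and $\cD$ is a modular subcategory of $\cZ(\Vect_L^\eta)$ for a finite abelian group $L$ and a $3$-cocycle $\eta$.
\item $\cC$ is pseudounitary and its canonical twists satisfy $\big|\sum_a\theta_a\big|^2=\dim\cC$.
\end{enumerate}
If these hold, one can take $G/Z(G)\cong V_\cC$ in {\rm(b)}, and the least possible $n$ in {\rm(c)} is $\ell(\mu_\cC)$.
\end{thm}
\begin{proof}
The equivalence of (a) and (d) follows from Theorem \ref{t:levi}(a) and Proposition \ref{p:trace}. A group as in (b) has class at most $2$, so it is $2$-Engel. Hence (b) implies (a) by Proposition \ref{p:double} and Lemma \ref{l:scalar}.

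\medskip
(a) $\Rightarrow$ (b). The category $\cE=\cC_\ad\cap\cC_\pt$ is symmetric, so its twists are $\pm1$. They are also cube roots of unity by Proposition \ref{p:dim}. Hence $\cE$ is Tannakian. Let $A$ be its regular algebra and put $\cP=\cC_A^0$. By \eqref{e:cent}, $\cE'$ is generated by $\cC_\ad$ and $\cC_\pt$. By \eqref{e:gen},
\[
(\cE')_\ad=\cC^{(2)}\subseteq\cE .
\]
Let $z\in\Irr(\cE')$. By (C2), the product in $\cP$ of $z\ot A$ with its dual is a multiple of the unit. So $z\ot A$ is a multiple of a single invertible object $\bar z\in\cP$. The map $z\mapsto\bar z$ is a grading of $\cE'$, and $\theta_{\bar z}=\theta_z$ by (C1). Therefore the objects $z\bt\bar z$ span an isotropic fusion subcategory $\cL\simeq\Rep(G)$ of $\cC\bt\cP^\rev$. We have
\[
(\dim\cL)^2=(\dim\cE')^2=(\dim\cC/\dim\cE)^2=\dim(\cC\bt\cP^\rev),
\]
so $\cL'=\cL$. A modular fusion category containing a Tannakian subcategory $\Rep(G)$ equal to its own centralizer is braided equivalent to $\cZ(\Vect_G^\omega)$ for some $\omega$ \cite[Sec.~4]{DGNOn}. Thus $\cC\bt\cP^\rev\simeq\cZ(\Vect_G^\omega)$. This category is $2$-Torelli trivial by Corollary \ref{c:funct}, so $\omega$ is Heisenberg trivial by Proposition \ref{p:double}. Finally,
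\[
\Rep(G/Z(G))\simeq\cL_\ad=(\cE')_\ad=\cC^{(2)},
\]
which shows that $G/Z(G)\cong V_\cC$.

\medskip
(a) $\Rightarrow$ (c). Let $n=\ell(\mu_\cC)$ and $\cR=(\cB^\rev)^{\bt n}$, and put $E=E_\cR$ and $W=V_\cR$. By Example \ref{x:B} and Corollary \ref{c:funct}(a), $\mu_\cR$ is the direct sum of $n$ volume forms. Every decomposable form is a pullback of any given volume form, so there is a linear map
\[
f:V_\cC\to W\qquad\text{with}\qquad f^*\mu_\cR=-\mu_\cC .
\]
Let $\hat f:E\to E_\cC$ be the dual homomorphism. The objects $\hat f(e)^{-1}\bt e$ with $e\in E$ form a subgroup of $E_{\cC\bt\cR}$, so they span a Tannakian subcategory. Let $A_1$ be its regular algebra, and define
\[
\cD=(\cC\bt\cR)^0_{A_1}.
\]
A simple object $x\bt y$ centralizes $A_1$ if and only if $|y|=f(|x|)$. The form $\mu_\cC\oplus\mu_\cR$ vanishes on the graph of $f$. By (C2) and Corollary \ref{c:funct}, $\cD$ is $2$-Torelli trivial and $\mu_\cD=0$. Hence $V_\cD=0$. By the previous part of the proof, $\cD$ is a modular subcategory of a twisted double of an abelian group.

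It remains to recover $\cC$. In $\cM=\cC\bt\cR\bt\cR^\rev$, consider $A_1$ in the first two factors and the algebra $A_2=\Gamma_0$ of Lemma \ref{l:inverse} in the last two. They centralize each other, because $E$ centralizes the objects of degree $0$ in $\cR$. A comparison of third factors shows that their only common simple summand is $\one$. We have
\[
\cM_{A_1}^0=\cD\bt\cB^{\bt n},\qquad \cM_{A_2}^0=\cC\bt\cQ .
\]
By (C3), it suffices to prove that $(\cC\bt\cQ)^0_{A_1\ot A_2}\simeq\cC$.

In $\cC\bt\cQ$, the algebra $A_1\ot A_2$ is the direct sum of the objects $\hat f(e)^{-1}\bt(e,0)$. The twist of $\cQ$ is trivial on the objects $(1,w)$, so they span a copy of $\Vect_W$ with trivial associator and braiding. Since $x\mapsto f(|x|)$ is a grading, the assignment
\[
x\mapsto x\bt(1,f(|x|))\qquad(x\in\Irr(\cC))
\]
defines a braided tensor functor $\cC\to\cC\bt\cQ$. The double braiding of this object with $\hat f(e)^{-1}\bt(e,0)$ is $|x|(\hat f(e))^{-1}\cdot f(|x|)(e)=1$. Taking free modules, we obtain a braided tensor functor
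\[
\cC\to(\cC\bt\cQ)^0_{A_1\ot A_2}.
\]
It is fully faithful because $\cC$ is non-degenerate \cite[Cor.~3.26]{DMNO}. Its target has dimension $\dim\cC\cdot|W|^2/|E|^2=\dim\cC$, so it is an equivalence. This proves (c) with $n=\ell(\mu_\cC)$.

\medskip
(c) $\Rightarrow$ (a). Suppose $\cC\simeq\cM_A^0$ with $\cM=\cD\bt\cB^{\bt n}$. By \cite[Thm.~3.10]{CNW}, $\cD_\ad$ is isotropic. So $\cM$ is $2$-Torelli trivial and $\mu_\cM$ is a sum of $n$ decomposable forms. By Corollary \ref{c:funct}(b), $\cC$ is $2$-Torelli trivial. Choose simple objects $X_i$ of $\cM_A^0$ whose degrees form a basis of $V_\cC$, and simple summands $x_i\subset X_i$ in $\cM$. By the same corollary, the linear map $|X_i|\mapsto|x_i|$ pulls $\mu_\cM$ back to $\mu_\cC$. Therefore $\ell(\mu_\cC)\le n$, which also proves the last assertion.
\end{proof}

\subsection{Realization of 4-forms}

We finish by showing that the divisibility in Proposition \ref{p:dim} is sharp for every form.

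\begin{thm}\label{t:real}
Let $\mu$ be a non-degenerate alternating $4$-form on an $\bF_3$-vector space $V$ of dimension $r$. There is a $2$-Torelli trivial modular fusion category $\cC$ with
\[
(V_\cC,\mu_\cC)\cong(V,\mu)\qquad\text{and}\qquad\dim\cC=3^{2r+m(\mu)} .
\]
The dimension of any other $2$-Torelli trivial category with this form is a multiple of $\dim\cC$.
\end{thm}
\begin{proof}
Consider the $2$-Torelli trivial categories $\cC$ such that $\theta^3=\id$ and $\mu=f^*\mu_\cC$ for some linear map $f:V\to V_\cC$. The category $\cB^{\bt\ell(\mu)}$ is one of them, by Example \ref{x:B} and because $B(3,3)$ has exponent $3$. Choose one of least dimension. Since $\mu$ is non-degenerate, $f$ is injective. Fix a basis $v_1,\dots,v_r$ of $V$ and simple objects $x_i$ with $|x_i|=f(v_i)$.

For $e$ invertible and $a$ simple, $\beta^2_{e,a}=\theta_{e\ot a}\theta_e^{-1}\theta_a^{-1}$ is a cube root of unity. By non-degeneracy, $e^{\ot3}\cong\one$. Suppose that some invertible $e\not\cong\one$ centralizes every $x_i$. If $\theta_e\ne1$, then $\langle e\rangle$ is modular, and $\cC_1=\langle e\rangle'$ is a modular subcategory containing the objects $X_i:=x_i$. If $\theta_e=1$, then $\langle e\rangle$ is Tannakian. In that case let $A$ be its regular algebra, let $\cC_1=\cC_A^0$, and let $X_i$ be a simple summand of $x_i\ot A$, so that $x_i\subset X_i$.

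In both cases $\cC_1$ is $2$-Torelli trivial, its twist satisfies $\theta^3=\id$, and $\dim\cC_1<\dim\cC$. By Theorem \ref{t:form} and Corollary \ref{c:funct}(b), the linear map $v_i\mapsto|X_i|$ pulls $\mu_{\cC_1}$ back to $\mu$. This contradicts the choice of $\cC$.

Hence $e\mapsto(\beta^2_{e,x_i})_i$ embeds $\Irr(\cC_\pt)$ in $\langle\epsilon\rangle^r$, and
\[
\dim\cC_\pt\le3^r\le|V_\cC|=\dim\cC^{(2)}\le\dim(\cC_\ad\cap\cC_\pt)\le\dim\cC_\pt .
\]
All these numbers are equal, so $f$ is an isomorphism. Both assertions now follow from Proposition \ref{p:dim}.
\end{proof}

\begin{remark}
Most forms do not arise from products of the examples in \cite{CNW}. Such a product is $\cD\bt\cZ(\Vect_G)$ with $\cD_\ad$ isotropic and $G$ a $2$-Engel group, and its form is that of $\cZ(\Vect_G)$. Apply Corollary \ref{c:funct}(b) with all $X_i=A$. It shows that $\mu$ vanishes on the span of the degrees of the summands of any connected \'etale algebra $A$. The function algebra and the group algebra of $G$ are two such algebras in $\cZ(\Vect_G)$, and no nontrivial invertible object centralizes both. So the two spans add up to $V$, and $\mu$ vanishes on a subspace of dimension $k=\lceil r/2\rceil$, where $r=\dim V$. Among all alternating $4$-forms on $\bF_3^r$, the proportion with this property is at most $3^{rk-\binom k4}$, and the proportion of degenerate ones is at most $3^{r-\binom{r-1}3}$. Both tend to $0$ as $r\to\infty$.
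\end{remark}

\begingroup\small
\begin{thebibliography}{99}
\bibitem{BK} B.~Bakalov and A.~Kirillov, Jr. \emph{Lectures on tensor categories and modular functors}. University Lecture Series 21, Amer. Math. Soc., 2001.
\bibitem{CNW} L.~Chang, S.-H.~Ng and Y.~Wang. Modular fusion categories with trivial Torelli group actions. arXiv:2608.04462.
\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik. The Witt group of non-degenerate braided fusion categories. \emph{J. Reine Angew. Math.} 677 (2013), 135--177.
\bibitem{Del} P.~Deligne. Cat\'egories tensorielles. \emph{Mosc. Math. J.} 2 (2002), 227--248.
\bibitem{DGNOn} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik. Group-theoretical properties of nilpotent modular categories. arXiv:0704.0195.
\bibitem{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik. On braided fusion categories I. \emph{Selecta Math.} 16 (2010), 1--119.
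\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik. On fusion categories. \emph{Ann. of Math.} 162 (2005), 581--642.
\bibitem{FF} J.~Fjelstad and J.~Fuchs. Mapping class group representations from Drinfeld doubles of finite groups. \emph{J. Knot Theory Ramifications} 29 (2020).
\bibitem{FFRS} J.~Fr\"ohlich, J.~Fuchs, I.~Runkel and C.~Schweigert. Correspondences of ribbon categories. \emph{Adv. Math.} 199 (2006), 192--329.
\bibitem{GN} S.~Gelaki and D.~Nikshych. Nilpotent fusion categories. \emph{Adv. Math.} 217 (2008), 1053--1071.
\bibitem{KO} A.~Kirillov, Jr. and V.~Ostrik. On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories. \emph{Adv. Math.} 171 (2002), 183--227.
\bibitem{KMS} A.~Kulkarni, M.~Mignard and P.~Schauenburg. A topological invariant for modular fusion categories. arXiv:1806.03158.
\bibitem{LKW} T.~Lan, L.~Kong and X.-G.~Wen. Modular extensions of unitary braided fusion categories and 2+1D topological/SPT orders with symmetries. \emph{Comm. Math. Phys.} 351 (2017), 709--739.
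\bibitem{Levi} F.~W.~Levi. Groups in which the commutator operation satisfies certain algebraic conditions. \emph{J. Indian Math. Soc.} 6 (1942), 87--97.
\bibitem{Mug} M.~M\"uger. On the structure of modular categories. \emph{Proc. London Math. Soc.} 87 (2003), 291--308.
\bibitem{MW} L.~M\"uller and L.~Woike. The Dehn twist action for quantum representations of mapping class groups. arXiv:2311.16020.
\bibitem{Rob} D.~J.~S.~Robinson. \emph{A course in the theory of groups}. 2nd ed., Springer, 1996.
\bibitem{Tur} V.~Turaev. \emph{Quantum invariants of knots and 3-manifolds}. 2nd ed., de Gruyter, 2010.
\bibitem{TV} V.~Turaev and A.~Virelizier. \emph{Monoidal categories and topological field theory}. Progress in Mathematics 322, Birkh\"auser, 2017.
\end{thebibliography}
\endgroup

\end{document}
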